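\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cov}{\widetilde\Sigma}

\title{Taut smoothings of arcs, seen from the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Arenas and Neumann-Coto:
a non-simple taut arc on an orientable surface can be smoothed so that its
self-intersection number drops by exactly one if the endpoints are fixed, and by
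at most two if they are free. The crossing to smooth is read off from the cyclic
order of the ends of the lifts, without moving the arc. For free endpoints, the
argument also replaces a step of the original proof that fails as stated.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns properly immersed arcs on an orientable surface $\Sigma$ of
negative Euler characteristic, not necessarily of finite type. A double point
splits such an arc as a product $ABC$, where $B$ is a loop. Of the two ways to
resolve the double point, one gives an arc again, namely $A\bar BC$ with its two
corners rounded. We call this arc the \emph{smoothing} at that point.

An arc is \emph{taut}, with fixed or with free endpoints, if no homotopy of the
corresponding kind lowers its number of double points. A smoothing of a taut arc
can be very far from taut. The main theorem of Arenas and
Neumann-Coto~\cite[Theorem~A]{AN} says that a well-chosen one is not.

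\begin{thmA}[Theorem~\ref{thm:fixed} + Theorem~\ref{thm:free}]
Let $\alpha$ be an arc on $\Sigma$ with $k\geq1$ double points.
\begin{enumerate}
\item If $\alpha$ is taut with fixed endpoints, then so is one of its smoothings.
\item If $\alpha$ is taut with free endpoints, then one of its smoothings is not
freely homotopic to any arc with fewer than $k-2$ double points.
\end{enumerate}
\end{thmA}

They deduce that, in any Riemannian metric with convex boundary, a shortest taut
arc with at least $k$ double points has exactly $k$ of them if the endpoints are
fixed, and at most $k+1$ if they are free~\cite[Corollary~B]{AN}.

Our aim is a simpler proof of Theorem~A. Cut the boundary circle of the universal
cover at a point of $\partial\cov$, so that every lift of $\alpha$ spans an
interval and points left or right. The rule is: \emph{among the maximal
intervals, find two consecutive ones that overlap and point in opposite
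directions, and smooth their crossing}. One innermost bigon argument shows that
the result is taut with fixed endpoints.

The proof of (1) in~\cite{AN} instead improves a corner step by step, pushing
$\alpha$ across immersed triangles and measuring progress by a combinatorial
angle. It relies on the theorems of Hass and Scott on singular bigons and on
homotopies between taut curves~\cite{HS85,HS94}, on a lemma of Neumann-Coto and
Scott about bigons of least area, and on an analysis of when the pushes preserve
tautness. We need none of these. Our tools are the count of double points by
linked pairs of lifts, and the fact that a deck transformation fixes a point of
the boundary circle.

For (2), we show that if the first crossing found by the rule loses too much,
then the rule finds a second one that does not. Some such choice is necessary.
Remark~\ref{rmk:example} gives a smoothing that is taut with fixed endpoints but
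lowers the free self-intersection number by three. So~\cite[Claim~4.11]{AN},
which allows a smoothing at most one half-bigon, does not hold as stated,
although the theorem deduced from it does.

\subsection{Related works}

Several ideas below come from~\cite{AN}: beginning the search next to the
boundary (Theorem~4.7 there), using the opposite corner of a smoothing to shrink
a bigon (Theorem~3.11), ruling out a configuration because a deck transformation
would be a rotation (Lemma~4.4), and studying half-bigons through the lifts that
end on one boundary line (Theorem~4.9). Counting double points by linked pairs is
classical; see~\cite{FHS,BS,CL}. We do not reprove the results of~\cite{AN} on
closed curves or on 1-manifolds with several components.

For closed curves, Parlier~\cite{Par} proposed smoothing at an extremal
hyperbolic angle; \cite[Proposition~3.15]{AN} shows that this choice can fail.
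Our rule also picks a crossing that is extremal, in an order-theoretic sense.
Results on shortest closed geodesics with at least $k$ double points can be found
in~\cite{EP,Vo,PVX}. We know of no proof of Theorem~A other than the one
in~\cite{AN}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} recalls how tautness appears in the universal cover.
Sections~\ref{sec:fixed} and~\ref{sec:free} prove the two parts of Theorem~A, and
Section~\ref{sec:further} poses a question.

\section{Preliminaries}\label{sec:prelim}

Arcs have distinct endpoints and only transverse double points.

\subsection{Two reductions}\label{sub:reductions}

If the endpoints of an arc lie on different components of $\partial\Sigma$, their
motion during a free homotopy can be undone by an isotopy in a collar. If they
lie on the same non-compact component, it can be undone at the cost of at most
one new double point. In these cases (2) follows from (1). So in (2) we assume
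that both endpoints lie on one boundary circle.

We also assume that $\Sigma$ is compact. Indeed, $\alpha$ has finitely many
smoothings. If they all failed, the homotopies showing this would lie in a compact
subsurface of negative Euler characteristic, containing the boundary circle in
case (2), and $\alpha$ would still be taut in that subsurface.

\subsection{Linked pairs}

A hyperbolic metric with geodesic boundary compactifies the universal cover
$\cov$ to a closed disc $\Delta$, whose boundary circle $S$ contains
$\partial\cov$. The deck group $G$ is torsion-free and preserves the orientation
of $S$. Each non-trivial element fixes exactly two points of $S$, neither in
$\partial\cov$.

Distinct lifts of an arc have distinct ends, and a compact subset of $\cov$ meets
only finitely many lifts. Two lifts are \emph{linked} if their ends alternate on
$S$. A linked pair is \emph{peripheral} if some component of $\partial\cov$
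contains an end of each lift. The following lemma is standard.

\begin{lemma}\label{lem:linked}
\leavevmode
\begin{enumerate}
\item An arc has at least as many double points as it has $G$-orbits of linked
pairs. It is taut with fixed endpoints if and only if equality holds, that is,
if and only if its lifts are embedded and any two of them meet at most once.
\item The number of orbits of non-peripheral linked pairs is invariant under free
homotopy. An arc that is taut with free endpoints has no peripheral pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
Double points correspond to orbits of crossings in $\cov$, and two lifts are
linked exactly when they cross an odd number of times. This gives the inequality
and the condition for equality. The bound depends only on the homotopy class with
fixed endpoints. It is attained by the geodesic representative in a hyperbolic
metric with strictly convex boundary, perturbed to remove triple points.

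During a free homotopy each end stays on its component of $\partial\cov$, and
linking changes only when two ends pass each other. This gives the invariance
in~(2). An inessential arc is freely homotopic to a simple one. An essential arc
is freely homotopic to a geodesic orthogonal to a geodesic boundary, whose lifts
meet at most once and form no peripheral pairs. So the invariant is the least
number of double points in the free class, and by~(1) an arc attaining it has no
peripheral pairs.
\end{proof}

From now on $\alpha$ is an oriented non-simple arc that is taut with fixed
endpoints. Its lifts are called \emph{lines}, and each runs from a \emph{tail} to
a \emph{head}. Two lines cross once if they are linked, and are disjoint
otherwise. A \emph{half-disc} is a component of the complement of a line in
$\Delta$.

\begin{remark}\label{rmk:convex}
A line meets a finite intersection of half-discs in a single subarc, if at all,
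and so cuts it into at most one piece on each side. By induction, every such
intersection is connected.
\end{remark}

\section{Smoothing an exposed crossing}\label{sec:fixed}

\subsection{Choosing the crossing}

A \emph{viewpoint} is a point $z\in\partial\cov$ that is not an end of a line.
When $S$ is cut open at $z$, every line spans an interval and points left or
right. A line is \emph{outermost} if its interval is maximal under inclusion.
Every interval lies in a maximal one, because the lines spanning larger intervals
all meet a fixed path from the given line to $z$. Outermost lines are ordered
from left to right, by either end, and two of them cross whenever their intervals
overlap.

\begin{definition}
The crossing of two lines is \emph{exposed to $z$} if, seen from $z$, the lines
point in opposite directions and the overlap of their intervals lies in the
interval of no third line.
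\end{definition}

Equivalently, among the four arcs into which the ends of the two lines divide
$S$, the one containing $z$ joins two tails or two heads, and no third line
separates $z$ from the opposite arc. This property is preserved by $G$ and by
reversing $\alpha$.

\begin{lemma}\label{lem:switch}
If two outermost lines cross and point in opposite directions, then two outermost
lines between them (inclusive) have a crossing exposed to $z$.
\end{lemma}

\begin{proof}
The outermost lines between them cross pairwise, so are finite in number. Two
consecutive ones, $a$ and $b$, point in opposite directions. A maximal interval
containing their overlap lies between $a$ and $b$ in the order, so it belongs to
$a$ or $b$. Hence any interval containing the overlap shares an end with $a$ or
$b$, and its line is $a$ or $b$.
\end{proof}

\begin{corollary}\label{cor:exists}
Some crossing is exposed to some viewpoint.
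\end{corollary}

\begin{proof}
Take a line $a$, let $b$ be the first line it crosses, and take $z$ next to the
tail of $a$. Then $a$ is outermost. So is $b$, since $a$ would meet any line
separating $z$ from $b$ before reaching $b$. Moving $z$ to the other side of the
tail reverses the direction of $a$ but not that of $b$, so
Lemma~\ref{lem:switch} applies to one of the two positions.
\end{proof}

\subsection{Lifting the smoothing}\label{sub:lifting}

Fix a crossing $v$ exposed to $z$, and let $\alpha'$ be the smoothing at its image
in $\Sigma$. Orient $\alpha$ so that $z$ lies between the tails of the two lines
through $v$. Call these lines $a_0$ and $a_1=ga_0$, with $g\in G$, and let
$a_n=g^na_0$ have tail $p_n$ and head $q_n$.

Now cut $S$ at a fixed point of $g$, rather than at $z$. Then $g$ is increasing,
so all the $a_n$ point the same way, say to the right. Exchanging the names of the
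two lines if necessary, we have $p_0<z<p_1<q_0<q_1$. Since no third line separates
$z$ from $[q_0,q_1]$,
\begin{equation}\label{eq:exposed}
\text{no line has one end in $(z,q_0)$ and the other outside $[z,q_1]$.}
\end{equation}
The line $a_{-1}$ satisfies $p_{-1}<p_0<q_{-1}<q_0$, so \eqref{eq:exposed} forces
$q_{-1}<z$. Therefore
\begin{equation}\label{eq:order}
\cdots<p_0<q_{-1}<z<p_1<q_0<gz<p_2<q_1<\cdots.
\end{equation}
Put
\[
N=[q_{-1},p_1],\qquad M=(p_1,q_0).
\]
Let $D$ be the closed region under $a_0$ and above $a_{-1}$ and $a_1$, as in
Figure~\ref{fig:chain}. It is bounded by $N$ and by an embedded path $U$, which
runs from $p_1$ along $a_1$ to $v$, backwards along $a_0$ to $g^{-1}v$, and along
$a_{-1}$ to $q_{-1}$. Thus the lifts of $\alpha'$ are the translates of $U$.

We regard the two corners of $U$ as slightly rounded into $D$. The lifts $g^nU$
are then pairwise disjoint, and at each corner of $U$ one of $g^{\pm1}U$ passes
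just outside $D$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small]
\fill[gray!20] (1,0) arc (0:41.41:2) arc (138.59:41.41:2)
  arc (138.59:180:2) -- cycle;
\draw (-3.6,0)--(7.6,0);
\foreach \x in {-3,0,3} \draw[->] (\x,0) arc (180:0:2);
\draw[very thick] (1,0) arc (0:41.41:2) arc (138.59:41.41:2) arc (138.59:180:2);
\fill (2,0) circle (1.5pt) (5,0) circle (1.5pt);
\node[below] at (-3,0) {$p_{-1}$}; \node[below] at (0,0) {$p_0$};
\node[below] at (1,0) {$q_{-1}$};  \node[below] at (2,0) {$z$};
\node[below] at (3,0) {$p_1$};     \node[below] at (4,0) {$q_0$};
\node[below] at (5,0) {$gz$};      \node[below] at (7,0) {$q_1$};
\node[above] at (-1,2) {$a_{-1}$}; \node[above] at (2,2) {$a_0$};
\node[above] at (5,2) {$a_1$};     \node[above] at (3.5,1.4) {$v$};
\node at (2,1.2) {$D$};
\node[above] at (2,0) {$N$};       \node[above] at (3.5,0) {$M$};
\end{tikzpicture}
\caption{The lift $U$ of the smoothing, in bold.}\label{fig:chain}
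\end{figure}

\begin{lemma}\label{lem:trap}
\leavevmode
\begin{enumerate}
\item A line with an end in $M$ has its other end in
$(z,gz)\subset N\cup M\cup gN$.
\item A line other than $a_{-1},a_0,a_1$ that meets $D$ has an end in $N$, and
meets $U$ at most once.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The other end lies in $(z,q_1)$ by \eqref{eq:exposed}, and it does not lie in
$(gz,q_1)$ by the $g$-translate of \eqref{eq:exposed}.

(2) Suppose the line has no end in $N$. If it has an end in $M$, it lies under
$a_1$ by~(1). If it has an end in $g^{-1}M$, it lies under $a_{-1}$ for the same
reason. Otherwise both ends are outside $[p_0,q_0]$, and it never passes under
$a_0$. In each case it misses $D$. So a line meeting $D$ has an end in $N$.
Followed from that end, it leaves $D$ only by crossing one of $a_{-1},a_0,a_1$,
and it cannot cross back.
\end{proof}

\subsection{Excluding bigons}

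Together with Corollary~\ref{cor:exists}, the next result proves Theorem~A(1).

\begin{theorem}\label{thm:fixed}
The smoothing $\alpha'$ at an exposed crossing is taut with fixed endpoints.
\end{theorem}

\begin{proof}
The lifts of $\alpha'$ are embedded, so by Lemma~\ref{lem:linked} it suffices to
show that no two meet twice. Otherwise there is a bigon, that is, a disc bounded
by subarcs of two lifts. Choose a bigon $E$ containing no other, and translate it
so that its sides lie on $U$ and $hU$. Then $h\notin\langle g\rangle$, so the
lines $ha_n$ are distinct from the lines $a_m$. By Lemma~\ref{lem:trap}(2),
neither side of $E$ lies in a single line, so each side contains a corner.

\smallskip
\textbf{The intervals $h^{-1}N$, $N$, $hN$ are pairwise disjoint.}
Along its side on $U$, the bigon lies inside $D$. Otherwise one of $g^{\pm1}U$
would enter $E$ near a corner and, being disjoint from $U$, would cut off a
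smaller bigon with $hU$. Likewise $E$ lies inside $hD$ along its other side. By
minimality, neither $U$ nor $hU$ enters the interior of $E$. So the interior of
$E$ is a component of $(D-U)\cap(hD-hU)$, and by Remark~\ref{rmk:convex} it is the
whole of this set. As $E$ misses $S$, we get $N\cap hN=\emptyset$.

In particular, $N$ contains no fixed point of $h$. If we cut $S$ at such a point,
$h$ is increasing, so $hN$ and $h^{-1}N$ lie on opposite sides of $N$.

\smallskip
\textbf{One of $h^{\pm1}N$ contains $[q_0,q_1]$.}
The side of $E$ on $U$ contains a corner, so $a_0$ and one of $a_{\pm1}$ meet
$hD$. By Lemma~\ref{lem:trap}(2), both have an end in $hN$. The ends of
$a_{-1},a_0,a_1$ outside $N$ occur along $S-N$ in the order
\[
q_0,\quad q_1,\quad p_{-1},\quad p_0 .
\]
Thus $hN$ contains one of $q_0,p_0$ and one of $q_1,p_{-1}$. The bigon $h^{-1}E$
shows the same for $h^{-1}N$. These two intervals are disjoint, so one of them
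contains $q_0$. It also contains $q_1$ or $p_{-1}$, and hence all of $[q_0,q_1]$.

\smallskip
Say $[q_0,q_1]\subset hN$. The point $z$ lies in $N$, so not in $hN$. Hence one of
the three lines $ha_{-1},ha_0,ha_1$ that cut out $hD$ separates $z$ from $hN$, and
so from $[q_0,q_1]$. This is impossible, since $v$ is exposed to $z$.
\end{proof}

\begin{corollary}\label{cor:trap}
A lift of $\alpha'$ with an end in $M$ has its other end in $N\cup M\cup gN$.
\end{corollary}

\begin{proof}
It can leave the triangle with vertices $p_1,v,q_0$ only by crossing $U$ into $D$
or $gU$ into $gD$, and by Theorem~\ref{thm:fixed} it cannot cross back.
\end{proof}

\section{Freeing the endpoints}\label{sec:free}

\begin{theorem}\label{thm:free}
Let $\alpha$ be taut with free endpoints, with $k\geq1$ double points. Then the
smoothing at some exposed crossing is not freely homotopic to any arc with fewer
than $k-2$ double points.
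\end{theorem}

We may assume that $k\geq2$ and that both endpoints lie on one boundary circle.
Call an exposed crossing \emph{bad} if its smoothing has more than one orbit of
peripheral pairs. By Theorem~\ref{thm:fixed} and Lemma~\ref{lem:linked}, it
suffices to find an exposed crossing that is not bad.

Let $\beta$ be a component of $\partial\cov$ over that circle. Draw $\Delta$ as a
horizontal strip with top edge $\beta$, so that a generator $\tau$ of the
stabiliser of $\beta$ moves both edges to the right. In this section,
inequalities compare points of the bottom edge. List the ends on $\beta$ from left
to right as $x_j$, $j\in\mathbb Z$. They are alternately heads and tails, and
$\tau x_j=x_{j+2}$. Since $\alpha$ is essential, the line $\ell_j$ with an end at
$x_j$ has its other end $r_j$ on the bottom. The $\ell_j$ are pairwise disjoint by
Lemma~\ref{lem:linked}(2).

Now fix an exposed crossing $v$, with the notation of
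Subsection~\ref{sub:lifting}. Let $V_j$ be the lift of $\alpha'$ with an end at
$x_j$, and $y_j$ its other end. It follows $\ell_j$, then a line $b_j$ with bottom
ends $b_j^-<r_j<b_j^+$, and then a line $c_j$ disjoint from $\ell_j$. Let $N_j$
and $M_j$ be the translates of $N$ and $M$ having $x_j$ as an endpoint. They lie
on opposite sides of $x_j$.

Since $N$ precedes the tail $p_1$ and follows the head $q_{-1}$, the $V_j$ turn
off the $\ell_j$ alternately towards the right and the left of the strip. Choose
the numbering so that $V_0$ turns to the right. By \eqref{eq:order}, the ends of
$\ell_0,b_0,c_0$ are in the cyclic order of Figure~\ref{fig:strip}: the line $c_0$
joins a point of $(r_0,b_0^+)$ to $y_0$, the interval $N_0$ runs from $x_0$ round
the right of the strip to $y_0$, and $M_0$ runs from $x_0$ round the left to
$b_0^-$. For odd $j$ the picture is reflected.

\begin{figure}[ht]
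\centering
\begin{tikzpicture}[font=\small]
\fill[gray!20] (0,2.7)--(0,1.936) arc (104.48:36.87:2) arc (126.87:0:1.5)
  --(6.5,0)--(6.5,2.7)--cycle;
\draw (-3.5,0)--(6.5,0) (-3.5,2.7)--(6.5,2.7) (0,0)--(0,2.7);
\draw (-1.5,0) arc (180:0:2);
\draw (1.5,0) arc (180:0:1.5);
\draw[very thick] (0,2.7)--(0,1.936) arc (104.48:36.87:2) arc (126.87:0:1.5);
\node[above] at (0,2.7) {$x_0$};     \node[below] at (0,0) {$r_0$};
\node[below] at (-1.5,0) {$b_0^-$};  \node[below] at (2.5,0) {$b_0^+$};
\node[below] at (4.5,0) {$y_0$};     \node[left] at (0,.8) {$\ell_0$};
\node at (-1.3,1.5) {$b_0$};         \node at (1.3,.6) {$c_0$};
\node at (3,1.8) {$V_0$};
\node[above] at (-2.6,2.7) {$M_0$};  \node[below] at (-2.6,0) {$M_0$};
\node[above] at (5.6,2.7) {$N_0$};   \node[below] at (5.6,0) {$N_0$};
\end{tikzpicture}
\caption{The lift $V_0$, in bold.}\label{fig:strip}
\end{figure}

\begin{claim}\label{clm:width}
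Each $y_j$ is on the bottom edge, with $r_j<y_j<r_{j+2}$ for $j$ even and
$r_{j-2}<y_j<r_j$ for $j$ odd.
\end{claim}

\begin{proof}
By symmetry take $j=0$. By Lemma~\ref{lem:trap}(1) and Corollary~\ref{cor:trap}, a
lift of $\alpha$ or $\alpha'$ with an end in $M_0$ has its other end in $N_0$ or
to the left of $\ell_0$. Applied to $\tau^{-1}b_0$, this gives $b_0^+<r_2$. So if
$y_0$ were on the top edge, then $c_0$, which crosses $b_0$, would be $\ell_1$.
Then $V_0$ would have adjacent ends and be linked with nothing, forcing $k=1$.
Hence $y_0$ is on the bottom, and $\tau^{-1}y_0\notin N_0$. The same observation,
applied to $\tau^{-1}V_0$, now gives $y_0<r_2$.
\end{proof}

For $i<j$, the lifts $V_i$ and $V_j$ are linked exactly when $y_j<y_i$. By
Claim~\ref{clm:width}, every peripheral pair is therefore a translate of
$\{V_0,V_1\}$ or $\{V_0,V_3\}$. So if $v$ is bad, then
\begin{equation}\label{eq:bad}
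r_1<y_3<y_0<r_2,\qquad\text{and hence}\qquad y_1<r_0 .
\end{equation}

\begin{claim}\label{clm:bad}
Let $v$ be bad and exposed to $z$. After translating $v$ and $z$, the point $z$
lies between $x_0$ and $x_1$, and $v$ lies on $\ell_i$ for some $i\in\{0,1\}$.
Moreover, every line with an end in $M_{1-i}$ has its other end in
$M_{1-i}\cup N_{1-i}$.
\end{claim}

\begin{proof}
Translate $p_1$ to $x_0$ or $x_1$; by symmetry, say $x_1$. Then $a_1=\ell_1$,
$a_0=b_1$ and $z\in N_1$. Since $y_1<r_0$, the line $\ell_0$ separates
$[q_0,q_1]$ from all of $N_1$ except the segment from $x_0$ to $x_1$. So $z$ lies
in this segment, and there are no ends between $z$ and $p_1$. By
Lemma~\ref{lem:trap}(1), a line with an end in $M$ then has its other end in
$M\cup gN$. The translation taking the head $q_0$ to the head $x_0$ takes $M$ to
$M_0$ and $gN$ to $N_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
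Suppose that every exposed crossing is bad. By Corollary~\ref{cor:exists} and
Claim~\ref{clm:bad}, reflecting the strip if necessary, we have a crossing
$v=\ell_1\cap b_1$ exposed to a point $z$ between $x_0$ and $x_1$.

\smallskip
\textbf{A second crossing is exposed to $z$.}
Seen from $z$, the first and last outermost lines are $\ell_0$ and $\ell_1$, and
they point in the same direction. As $v$ is exposed, $b_1$ is outermost and points
in the other direction. Since $y_1<r_0$, one of $b_1,c_1$ crosses $\ell_0$. Let
$t$ be an outermost line whose interval contains the interval of that line. Then
$t$ crosses $\ell_0$, and it equals or crosses $b_1$. According to the direction
of $t$, Lemma~\ref{lem:switch} applies to $\ell_0,t$ or to $t,b_1$. It gives a
crossing $v'$ that is exposed to $z$ and does not lie on $\ell_1$.

We use primes for the objects associated with $v'$. By Claim~\ref{clm:bad}, one of
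the lines through $v'$ has an end next to $z$, and the lift of the smoothing from
that end turns towards $z$. So $v'$ lies on $\ell_0$, and $V_0'$ turns to the
right. Thus the same numbering serves for $v'$, and reflecting the strip exchanges
the roles of $v$ and $v'$, and of $b_0$ and $b_1'$. We may therefore assume that
the interval spanned by $b_0$ on the bottom edge does not strictly contain the one
spanned by $b_1'$.

\smallskip
\textbf{The interval $M_1'$ contains $y_3$ but not $y_0$.}
This interval runs from $x_1$ round the right of the strip to the right end of
$b_1'$. By Claim~\ref{clm:bad} for $v'$, a line with exactly one end in $M_1'$ has
its other end in $N_1'$. Since $y_1'<r_0$ by \eqref{eq:bad}, it follows that
\begin{equation}\label{eq:both}
\text{a line to the right of $\ell_0$ has both ends in $M_1'$, or neither.}
\end{equation}
The lines $\ell_3,b_3,c_3$ lie to the right of $\ell_0$, because $y_3>r_1$. The
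first has its end $x_3$ in $M_1'$, and each crosses the next. By \eqref{eq:both},
all their ends are in $M_1'$, so $y_3\in M_1'$.

If $b_0^+$ were in $M_1'$, then $b_0^-$ would be in $N_1'$, and the interval of
$b_0$ would strictly contain that of $b_1'$. So $b_0^+\notin M_1'$. The left end
of $c_0$ is further left still, so $y_0\notin M_1'$ by \eqref{eq:both}.

\smallskip
Hence $y_0<y_3$, contradicting \eqref{eq:bad}.
\end{proof}

\begin{remark}\label{rmk:example}
Bad crossings do occur. Let $\Sigma$ be the square $[-5,5]^2$ with small holes at
$(-\frac12,\frac12)$, $(\frac52,\frac32)$ and $(3,0)$, and let $\alpha$ be the
polygonal arc of Figure~\ref{fig:example}, with vertices
\begin{gather*}
(2,5),\ (2,-2),\ (-3,-2),\ (-3,3),\ (4,3),\ (4,-3),\ (-4,-3),\ (-4,4),\ (0,4),\\
(0,0),\ (-1,0),\ (-1,1),\ (3,1),\ (3,2),\ (-2,2),\ (-2,-1),\ (1,-1),\ (1,5).
\end{gather*}
It has nine double points. Every complementary disc has at least four sides,
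counting boundary segments. By an Euler characteristic count, the lifts form no
monogons, bigons, half-bigons or triangles. So $\alpha$ is taut with free
endpoints. The crossing at $(1,3)$ is exposed to $(\frac32,5)$, because these two
points lie on a common region and a line violating the definition would form a
triangle. Its smoothing is therefore taut with fixed endpoints, and has eight
double points.

With free endpoints, the part of the smoothing after $(0,4)$ is parallel to the
outer boundary and can be replaced by the segment to $(0,5)$. This removes the
crossing $(2,3)$. The strands from $(0,5)$ and $(2,5)$ now each go once round the
first hole and then meet at $(1,1)$. Exchanging them removes that crossing too,
leaving six.
\end{remark}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.45]
\draw[gray] (-5,-5) rectangle (5,5);
\fill[gray] (-.5,.5) circle (.22) (2.5,1.5) circle (.22) (3,0) circle (.22);
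\draw[thick,rounded corners=3pt] (2,5)--(2,-2)--(-3,-2)--(-3,3)--(4,3)--(4,-3)
 --(-4,-3)--(-4,4)--(0,4)--(0,0)--(-1,0)--(-1,1)--(3,1)--(3,2)--(-2,2)
 --(-2,-1)--(1,-1)--(1,5);
\draw (1,3) circle (.35);
\end{tikzpicture}
\caption{Smoothing the circled crossing lowers the free self-intersection number
by three.}\label{fig:example}
\end{figure}

\section{Further directions}\label{sec:further}

Corollary~\ref{cor:exists} depends on moving the viewpoint past an end of a lift,
so the method does not settle the case of closed curves. Collections of arcs with
free endpoints, which are the subject of a conjecture in~\cite[Section~6]{AN},
seem closer to it.

\begin{question}
Let a collection of $n$ arcs be non-simple and taut with free endpoints. Is there
always an exposed crossing whose smoothing lowers the free self-intersection
number by at most $n+1$?
\end{question}

\begin{thebibliography}{ANC24}

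\bibitem[ANC24]{AN}
M.~Arenas and M.~Neumann-Coto, \emph{Taut smoothings of arcs and curves},
arXiv:2402.06623.

\bibitem[BS84]{BS}
J.~S. Birman and C.~Series, \emph{An algorithm for simple curves on surfaces},
J. London Math. Soc. (2) \textbf{29} (1984), 331--342.

\bibitem[CL87]{CL}
M.~Cohen and M.~Lustig, \emph{Paths of geodesics and geometric intersection
numbers I}, in Combinatorial group theory and topology, Ann. of Math. Stud.
\textbf{111} (1987), 479--500.

\bibitem[EP20]{EP}
V.~Erlandsson and H.~Parlier, \emph{Short closed geodesics with
self-intersections}, Math. Proc. Cambridge Philos. Soc. \textbf{169} (2020),
623--638.

\bibitem[FHS82]{FHS}
M.~Freedman, J.~Hass and P.~Scott, \emph{Closed geodesics on surfaces}, Bull.
London Math. Soc. \textbf{14} (1982), 385--391.

\bibitem[HS85]{HS85}
J.~Hass and P.~Scott, \emph{Intersections of curves on surfaces}, Israel J. Math.
\textbf{51} (1985), 90--120.

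\bibitem[HS94]{HS94}
J.~Hass and P.~Scott, \emph{Shortening curves on surfaces}, Topology \textbf{33}
(1994), 25--43.

\bibitem[Par23]{Par}
H.~Parlier, \emph{Smoothing curves carefully}, arXiv:2308.10271.

\bibitem[PVX25]{PVX}
H.~Parlier, H.~Vo and B.~Xu, \emph{Ordering curves on surfaces},
arXiv:2506.06481.

\bibitem[Vo22]{Vo}
H.~Vo, \emph{Short closed geodesics on cusped hyperbolic surfaces}, Pacific J.
Math. \textbf{318} (2022), 127--151.

\end{thebibliography}

\end{document}
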